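# Jets and Their Mirror Images at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** I calculate the part of the three-jet cross section in unpolarized proton collisions that changes sign under reflection. QCD contributes exactly zero to it. I show that a chiral quark contact interaction contributes at one loop, with no need for CP violation. The result is given in closed form for events in which one jet is far in rapidity from the other two. It grows like $p_T^2/\Lambda^2$ and has opposite signs for left-handed and right-handed interactions. I also obtain the Standard Model prediction, a weak asymmetry of about $10^{-3}$ at the parton level.

## I. Introduction

Soper's review [1] explains how jet cross sections can reveal a new interaction whose scale $\Lambda$ lies beyond the collision energy. It also identifies three errors in the QCD prediction that limit such a search: omitted higher orders, power corrections and parton distributions.

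These errors are smaller now, but they remain. CMS compares dijet angular distributions with next-to-next-to-leading order QCD and excludes a left-handed contact interaction up to $\Lambda=17$ or $37$ TeV, depending on its sign [2]. The theory error in the most central bin is 3.5% at dijet masses near 3 TeV and 12% above 7 TeV. Moreover, the left-handed and right-handed models give identical predictions.

I study here a jet observable for which all three QCD errors vanish and which separates these two models. I first define it and state the signal. Then I derive the result. Finally, I discuss the errors that are left.

## II. How to look for new physics in a mirror

Consider the usual contact interaction [2,3],

$$\Delta\mathcal L=\frac{2\pi}{\Lambda^2}\left[\eta_L(\bar q_L\gamma^\mu q_L)^2+\eta_R(\bar q_R\gamma^\mu q_R)^2\right],\tag{1}$$

with each current summed over color and flavor. A left-right term would conserve parity, so I omit it.

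Select events in which two jets lie on one side of a rapidity interval and a third lies on the other. Let $\hat{\mathbf z}$ point along the beam toward the pair, and let jet 1 be the more forward member of the pair. Weight each event by

$$\mathcal O={\rm sign}\,[\hat{\mathbf z}\cdot(\mathbf p_1\times\mathbf p_2)].\tag{2}$$

Reflection in a plane containing the beams preserves the initial state and the cuts, and it reverses $\mathcal O$. Since QCD conserves parity, its prediction for the weighted cross section is zero. This holds at every order, for any parton distributions, and after hadronization.

The same reflection exchanges $\eta_L$ and $\eta_R$. Thus in QCD plus Eq. (1), no parity-even jet observable can distinguish them.

Null tests of this kind were proposed and tried on data by Lester and Schott [4], and developed in Ref. [5]. Those papers argue that a local, Lorentz invariant, CP-conserving theory gives no signal, and Ref. [5] accordingly uses a Lorentz-violating model.

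That argument fails when amplitudes have absorptive parts, as is well known in other processes [6–8]. Gonsalves and Wai [9] found parity-odd terms in vector boson plus two-jet production, and noted that they also occur for three jets when two come from a resonant $W$ or $Z$. With polarized beams, the chirality in Eq. (1) is visible at tree level [10]. I know of no calculation of the unpolarized asymmetry from Eq. (1), or of the nonresonant weak asymmetry.

To find them, write the one-loop amplitude as $M_{\rm disp}+iM_{\rm abs}$, with both parts Hermitian. Unitarity gives $M_{\rm abs}=\frac12\sum\int M^{(0)}M^{(0)}$, summed over intermediate states.

For real couplings, time reversal takes each Hermitian part into its complex conjugate when all momenta and spins are reversed. After the spin sum, this reversal is just parity. Therefore tree graphs and $M_{\rm disp}$ give nothing odd, and

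$$\sum|M|^2\Big|_{\rm odd}=-2\,{\rm Im}\sum M^{(0)*}M_{\rm abs}.\tag{3}$$

A term in $M_{\rm abs}$ equal to a Hermitian color operator acting on $M^{(0)}$ drops out of Eq. (3). All of the infrared divergences will have this form.

## III. The three-jet asymmetry

Call the parton moving along $\hat{\mathbf z}$ the projectile and the other one the target. A projectile quark becomes a quark and a gluon, with momentum fractions $\bar z=1-z$ and $z$. I write their transverse momenta as complex numbers $k$ and $l$, with $k=k_x+ik_y$. Define

$$\Delta=k+l,\qquad \kappa=\bar zl-zk,\qquad \epsilon={\rm Im}(k^*l).\tag{4}$$

I take $z$ fixed and all transverse momenta of order $p_T$, with $m_W^2\ll p_T^2\ll\hat s\ll\Lambda^2$, and keep the leading power.

Some abbreviations are useful:

$$\begin{gathered}
K=z|k|^2,\quad L=\bar z|l|^2,\quad D=z\bar z|\Delta|^2=K+L-|\kappa|^2,\\
u=1/l,\quad v=-1/k,\quad w=1/\kappa,\quad A=u-w,\quad B=v-w,\\
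\omega=\frac{\kappa}{\bar zl},\quad b=\frac L{K+L},\quad \lambda_b=-\ln(1-b),\quad\lambda_s=\ln\frac{\hat s}{|\Delta|^2}.
\end{gathered}\tag{5}$$

Let $[\![X]\!]=|kl\kappa|^2\,{\rm Im}X/\epsilon$. Direct substitution gives

$$[\![w^*u]\!]=K,\quad[\![v^*w]\!]=L,\quad[\![v^*u]\!]=|\kappa|^2,\quad[\![A^*B]\!]=D.\tag{6}$$

For $N$ colors, the QCD squared amplitude is proportional to $\bar z(1+\bar z^2)W/|\Delta kl\kappa|^2$, where

$$W=N(|\kappa|^2+\bar zL)-zK/N.\tag{7}$$

The main result is that the parity-odd part of the cross section for $qq\to qqg$ is the QCD cross section times

$$\boxed{\;\mathcal A=\frac{\epsilon}{(1+\bar z^2)W}\left[\frac{\eta_L-\eta_R}{\Lambda^2}\,(c_1R_1+c_8R_8)+\frac{\alpha_L-\alpha_R}{2|\Delta|^2}\,R_W\right].\;}\tag{8}$$

Here $(c_1,c_8)=(1,0)$ for different flavors and $(1+1/N,\,2)$ for identical flavors. The weak couplings of a projectile of charge $e_q$ are $\alpha_L=\frac34\alpha_2+\frac1{36}\alpha_Y$ and $\alpha_R=e_q^2\alpha_Y$. The three functions are

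$$\begin{aligned}
R_1={}&(1-\bar z^2)\Big\{\frac N2\Big[-(|\kappa|^2+L)\lambda_s-|\kappa|^2\ln\bar z+D\ln\Big|\frac lk\Big|^2\\
&\qquad\qquad+(2|\kappa|^2-K)\ln\Big|\frac l\Delta\Big|^2\Big]+\frac K{2N}\ln\bar z\Big\},\\
R_8={}&(1-\bar z^2)\Big\{\frac12\big[(|\kappa|^2+L)\lambda_s+|\kappa|^2\ln\bar z\big]-\frac K{2N^2}\ln\bar z\\
&\qquad\qquad+\frac{N^2-4}8|\kappa|^2\ln\Big|\frac k\Delta\Big|^2\Big\}+\frac{(1-\bar z^2)J_0-\bar z^2J_1}2,\\
R_W={}&(1-\bar z^2)ND\lambda_b+\bar z^2[\![(NB-A/N)^*A\,\Phi_1]\!],
\end{aligned}\tag{9}$$

where

$$\begin{aligned}
4J_0&=K\ln\bar z+(K+D)\lambda_b+N^2\big[L\ln(\bar z|\Delta/k|^2)+K\lambda_b\big],\\
4J_1&=[\![\,|A|^2(2\Phi_0+2\Phi_1/N^2-\Phi_2)-(B-w)^*A\Phi_1+N^2w^*A\Phi_3\,]\!],
\end{aligned}\tag{10}$$

and

$$\begin{aligned}
\Phi_0&=(\omega^2-2\omega)\lambda_b-\omega^2b,&\Phi_1&=\Phi_0+2\omega b-\tfrac12\omega^2b^2,\\
\Phi_2&=\omega b+\tfrac12\omega^2b^2,&\Phi_3&=(\omega+\omega^2)(\lambda_b-b)-\tfrac12\omega^2b^2.
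\end{aligned}\tag{11}$$

Notice that $\alpha_s$ has cancelled in Eq. (8). The usual enhancement of the interference by $1/\alpha_s$ pays for the loop.

Does the effect survive if one cannot tell quark jets from gluon jets? Take three jets of equal $p_T$, with jet 1 carrying $3/4$ of the momentum of the pair and $\mathcal O=+1$. Either jet can be the gluon. For $N=3$, in units $p_T=1$, the two possibilities are:

| Gluon | $z$ | $\epsilon$ | $W$ | $R_1$ | $R_8$ | $R_W$ |
|---|---|---|---|---|---|---|
| jet 2 | 1/4 | $+\sqrt3/2$ | 4.104 | $-1.025\lambda_s+0.148$ | $0.342\lambda_s-0.069$ | 0.693 |
| jet 1 | 3/4 | $-\sqrt3/2$ | 2.438 | $-1.494\lambda_s+1.421$ | $0.498\lambda_s-0.685$ | 0.162 |

Averaging with the weights $\bar z(1+\bar z^2)W$ gives

$$\begin{aligned}
\mathcal A_{ud}&=-0.063\,(\lambda_s+0.62)\,(\eta_L-\eta_R)\,p_T^2/\Lambda^2+0.038\,(\alpha_L-\alpha_R),\\
\mathcal A_{uu}&=-0.042\,(\lambda_s+0.33)\,(\eta_L-\eta_R)\,p_T^2/\Lambda^2+0.038\,(\alpha_L-\alpha_R).
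\end{aligned}\tag{12}$$

So it survives. With $\alpha_2\approx0.034$ and $\alpha_Y\approx0.010$, the weak term is $8\times10^{-4}$ for a $u$ projectile. For $\lambda_s=3$ and $|\eta_L-\eta_R|=1$, the contact term in $\mathcal A_{ud}$ overtakes it at $p_T\approx0.06\,\Lambda$.

## IV. Rescattering on the target

At high energy, an exchange of type $x$ between the target and parton $i$ has amplitude $2s'V_x(q)O_i^x$. Here $s'$ is their squared c.m. energy and $O_i^x$ is a color operator. There are two cases.

- For a gluon, $V_G=-g^2/|q|^2$ and $O_i=Y_i\equiv\mathbf T_i\cdot\mathbf T_{\rm target}$.
- For Eq. (1), $V_C=4\pi\eta_{L,R}/\Lambda^2$ when both quarks have the stated chirality. The operator is $O_i=C_i\equiv c_1+c_8Y_i$ for a quark and zero for a gluon. For identical quarks, the Fierz identity adds the color exchange operator $1/N+2Y_i$, which gives the values of $c_1,c_8$ above.

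Label the incoming projectile by 0, and let $E=t^a$ be the color matrix for gluon emission. For a gluon of positive helicity, the standard light-front tree amplitude [11] is

$$M_x^{(0)}=2\sqrt2\,g\hat s\,\bar z^{(1+j)/2}\,V_x(\Delta)f_x,\qquad f_x=O_k^xEu+O_l^xEv-EO_0^xw.\tag{13}$$

Here $j=0$ if the quark has the same helicity sign as the gluon and $j=2$ otherwise. The three terms describe exchange on the final quark, the gluon and the initial quark. Color conservation says that $EY_0=YE$ with $Y=Y_k+Y_l$, so

$$f_G=(Y_kA+Y_lB)E,\qquad f_C=c_1AE+c_8(Y_kA-Y_lw)E.\tag{14}$$

For color sums I use $(X,X')=2\,{\rm Tr}(X^\dagger X')/(NC_F)$, with the trace including the target. Then $(E,Y_iE)=0$. The products $m_{ii'}=(Y_iE,Y_{i'}E)$ are $m_{kk}=C_F$, $m_{ll}=N$ and $m_{kl}=-N/2$. This gives $(f_G,f_G)=|\Delta|^2W/(2|kl\kappa|^2)$.

Write $M_{\rm abs}$ in the form (13), with $f_x$ replaced by $-\frac12\alpha_sa_x$. Define

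$$I_j=[\![(f_C,a_G)+(f_G,a_C)]\!].\tag{15}$$

A gluon of negative helicity gives the mirror image. A quark of helicity sign $h$ therefore contributes $h(I_0-\bar z^2I_2)$. Insert this in Eq. (3), average over the four initial helicity states and divide by the QCD cross section. The result is the contact term of Eq. (8), with

$$c_1R_1+c_8R_8=\tfrac12(I_0-\bar z^2I_2).\tag{16}$$

There are four cuts, one for the initial pair and one for each final pair. Three involve the target. Their phase space is $d^2q/(8\pi^2s')$.

Suppose that exchange $x$ does the rescattering and exchange $y$ does the production. Apart from the kinematic prefactor in Eq. (13), each of these cuts is $\frac12\int d^2q\,(2\pi)^{-2}V_x(q)V_y(\Delta-q)$ times one of

$$\begin{aligned}
\text{initial:}&\quad\Big[\frac{O_k^yE}{l-zq}+\frac{O_l^yE}{\bar zq-k}-EO_0^yw\Big]O_0^x,\\
\text{quark:}&\quad O_k^x\Big[O_k^yEu+\frac{O_l^yE}{q-k}-\frac{EO_0^y}{\kappa+zq}\Big],\\
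\text{gluon:}&\quad O_l^x\Big[\frac{O_k^yE}{l-q}+O_l^yEv-\frac{EO_0^y}{\kappa-\bar zq}\Big].
\end{aligned}\tag{17}$$

Now add the same terms with $x\leftrightarrow y$ and $q\to\Delta-q$. Everything with $zq$ or $\bar zq$ in a denominator cancels, leaving

$$\{O_k^x,O_k^y\}Eu+\{O_l^x,O_l^y\}Ev-E\{O_0^x,O_0^y\}w+\frac{\{O_l^x,O_k^y\}E}{l-q}+\frac{\{O_k^x,O_l^y\}E}{q-k}.\tag{18}$$

For $x=y$ one takes half of this. Related eikonal phases generate transverse spin asymmetries [12].

Remove a disk of radius $\mu$ around each gluon pole, and let $\lambda_\mu=\ln(|\Delta|^2/\mu^2)$. The integrals needed are

$$\begin{gathered}
\int\frac{d^2q}{\pi|q|^2(l-q)}=u\ln\frac{|l|^2}{\mu^2},\qquad\int\frac{|\Delta|^2\,d^2q}{\pi|q|^2|\Delta-q|^2}=2\lambda_\mu,\\
\int\frac{|\Delta|^2\,d^2q}{\pi|q|^2|\Delta-q|^2(l-q)}=(u+v)\lambda_\mu+(u-v)\ln\Big|\frac lk\Big|^2.
\end{gathered}\tag{19}$$

They follow from partial fractions and

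$$\int\frac{d^2q}{\pi(q-q_1)(q-q_2)^*}={\rm const}-\ln|q_1-q_2|^2.$$

With a contact vertex, the $u$ and $w$ terms of Eq. (18) also diverge logarithmically at large $q$, where the intermediate quarks are at wide angles. There the emitted gluon is collinear to the initial or final quark and factors out, leaving a two-to-two cut.

For equal helicities, the exact amplitudes in that cut are $2s'V_CC_i$ and $-2s'g^2Y_i/|t|$, and the phase space is $d|t|/(8\pi s')$. For identical quarks the crossed graph cancels the symmetry factor. Thus the correct result is obtained by ending the integral at $|q|^2=s'$. This is $\bar z\hat s$ for the $u$ term and $\hat s$ for the $w$ term. All other integrals converge at $|q|\sim p_T$.

The terms containing $\mu$ combine into $\lambda_\mu(Yf_x+f_xY_0)$ for both $x=G$ and $x=C$. This is a Hermitian operator acting on the tree amplitude, so it drops out. What remains is

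$$\begin{aligned}
a_G&=\{Y_k,Y_l\}E\,(A-B)\ln|l/k|^2,\\
a_C&=u\big[\{Y_k,C_k\}(\lambda_s+\ln\bar z)+\{Y_l,C_k\}\ln|l/\Delta|^2\big]E-wE\{Y_0,C_0\}\lambda_s.
\end{aligned}\tag{20}$$

The logarithm $\lambda_s$ is a colored version of Bethe's phase in Coulomb-nuclear interference [13].

Now do the color sums. Equation (6) gives

$$\begin{gathered}
[\![(f_G,Y_kE)u]\!]=\frac K{2N}-\frac N2|\kappa|^2,\qquad[\![(f_G,Y_lE)u]\!]=N|\kappa|^2-\frac N2K,\\
[\![(f_G,YE)w]\!]=\frac K{2N}+\frac N2L,\qquad[\![A^*(A-B)]\!]=[\![B^*(A-B)]\!]=-D.
\end{gathered}\tag{21}$$

Together with $(E,\{Y_k,Y_l\}E)=2m_{kl}$, these give $R_1$. For the $c_8$ terms, use $Y_i^2=C_F/(2N)-Y_i/N$ for a quark, and

$$(Y_lE,\{Y_k,Y_l\}E)=-(Y_kE,\{Y_k,Y_l\}E)=(N^2-4)/4.\tag{22}$$

One obtains the terms in braces in $R_8$.

## V. Rescattering within the forward pair

The fourth cut leaves the target color unchanged, so it contributes only to $R_8$. Let $\theta$ be the quark-gluon scattering angle, with $c=\cos(\theta/2)$ and $y=\tan^2(\theta/2)$. The Compton amplitude conserves both helicities and equals

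$$-2g^2\,\frac{c^{1+j}}{1-c^2}\Big(\frac U{c^2}-S\Big),\qquad(Uf)^{a}=t^{a'}t^{a}f^{a'},\quad(Sf)^{a}=t^{a}t^{a'}f^{a'}.\tag{23}$$

The phase space is $dc^2\,d\phi/(16\pi^2)$. Hence this cut adds $(U\mathcal U-S\mathcal S)f_x$ to $a_x$. The operators $\mathcal U$ and $\mathcal S$ act on the functions $F=w,A,B$ by

$$\mathcal UF=\int_0^\infty\frac{dy}y\,g_F(y),\qquad\mathcal SF=\int_0^\infty\frac{dy}{y(1+y)}\,g_F(y).\tag{24}$$

Here $g_F$ is $c^{1+j}$ times the azimuthal average of the intermediate amplitude $\bar z^{(1+j)/2}F$, divided by the external factor $\bar z^{(1+j)/2}$.

Spinors keep track of the phases in this average. Put $(k_1,k_2)=(\sqrt{\bar z},k/\sqrt{\bar z})$, $(l_1,l_2)=(\sqrt z,l/\sqrt z)$ and $\langle kl\rangle=k_1l_2-k_2l_1$. Written with the correct helicity weights,

$$\bar z^{(1+j)/2}\,(w,A,B)=\frac{k_1^j}{\langle kl\rangle}\Big(\frac1{l_1},\,-\frac\Delta{l_2},\,-\frac{\Delta k_1}{k_2l_1}\Big).\tag{25}$$

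Following Ref. [14], take the intermediate spinors to be $l_i'=c(l_i+\tau k_i)$ and $k_i'=c(k_i-\tau^*l_i)$, with $|\tau|^2=y$. Then $\langle kl\rangle$ is unchanged and Eq. (23) carries no extra phase.

Set $r=z/\bar z$, $\rho=1-\omega$ and $\tau=\sqrt r\,\xi$. The components $l_1,l_2,k_1,k_2$ are multiplied by $c$ times

$$1+\xi,\qquad1+\rho\xi,\qquad1-y/\xi,\qquad1-y/(\rho\xi),$$

respectively. The azimuthal average is a contour integral on $|\xi|^2=y/r$. Closing the contour outward picks up the poles at $\xi=-1$, $-1/\rho$ and $y/\rho$ whenever they lie outside. With $y_b=L/K$, the result is

$$\begin{aligned}
g_w&=w\,\Theta(y<r),\qquad g_A=A\Big(\frac{1+\rho y}{1+y}\Big)^j\Theta(y<y_b),\\
g_B&=\frac{B\rho}{\rho+y}\Big[(1+y)\,\Theta(y<r)-\frac{\omega^{1+j}}{(1+y)^j}\,\Theta(y>1/y_b)\Big].
\end{aligned}\tag{26}$$

Since $U$ and $S$ are Hermitian, we may subtract real multiples of the identity from $\mathcal U$ and $\mathcal S$. Choose them so that $\mathcal Uw=\mathcal Sw=0$. This also removes the divergence at $y=0$.

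Use $\rho B=A$, $\rho y_b=r/\rho^*$ and $1+r/\rho=\Delta/k$. For $j=0$ the integrals are

$$\begin{aligned}
\mathcal UA&=A\ln(y_b/r),&\mathcal UB&=(A-B)\ln|\Delta/k|^2,\\
\mathcal SA&=A\ln(b/z),&\mathcal SB&=A\lambda_b-B\ln(\bar z|\Delta/k|^2).
\end{aligned}\tag{27}$$

For $j=2$, let $X=y/(1+y)$ and $X'=1-X$. Then $g_A$ gains $A(\omega^2X^2-2\omega X)\Theta(X<b)$, and $g_B$ gains $A(\omega X'+\omega^2X'^2)\Theta(X'<b)$. The additions to Eq. (27) are

$$\begin{aligned}
\delta\,\mathcal UA&=A\Phi_0,&\delta\,\mathcal UB&=A(\Phi_2+\Phi_3),\\
\delta\mathcal SA&=A(\Phi_0-\Phi_1),&\delta\mathcal SB&=A\Phi_3.
\end{aligned}\tag{28}$$

Between the states $Y_kE$ and $Y_lE$, the color matrix elements are

$$U=\frac14\begin{pmatrix}1+N^{-2}&-1\\-1&0\end{pmatrix},\qquad S=\frac14\begin{pmatrix}N^{-2}&-1\\-1&N^2\end{pmatrix}.\tag{29}$$

By Eq. (14), the term $U\mathcal U$ contributes to $I_j$ the amount

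$$c_8[\![\,2U_{kk}A^*\,\mathcal UA+U_{kl}\big(A^*\,\mathcal UB+(B-w)^*\,\mathcal UA\big)-U_{ll}\,w^*\,\mathcal UB\,]\!].\tag{30}$$

Subtracting the same expression for $S\mathcal S$ gives $c_8J_0$ for $j=0$ and $c_8(J_0+J_1)$ for $j=2$. This completes $R_8$.

There is an independent check on the integrals of $A$. Replace the exchanged gluon by a photon. Then $f=AE$, while $U\to C_F-C_A/2$ and $S\to C_F$. The odd term is proportional to

$$\frac{\bar z^2}b\,{\rm Im}\big[(C_F-C_A/2)\Phi_0-C_F(\Phi_0-\Phi_1)\big].$$

The variables of deeply inelastic scattering are $\hat x=D/(K+L)$, $\hat z=1-b$ and an azimuth $\phi$. With $\beta^2=\hat x(1-\hat x)\hat z/b$, they satisfy $\bar z\omega=1-\hat x-\beta e^{i\phi}$ and $\bar z=\hat x\hat z+(1-\hat x)b-2b\beta\cos\phi$. The expression above becomes

$$\begin{aligned}
&-\beta\Big[C_A(1-\hat x)+C_F(\hat x-1-\hat z+3\hat x\hat z)+(C_A-2C_F)(1-2\hat x)\frac{\hat z\ln\hat z}{1-\hat z}\Big]\sin\phi\\
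&-\frac{\beta^2}2\Big[(C_A-2C_F)\frac{(1-2\hat z)\ln\hat z}{1-\hat z}-C_A-(1-3\hat z)C_F\Big]\sin2\phi.
\end{aligned}\tag{31}$$

These are the known T-odd quark coefficient functions [7], as given in Eqs. (18) and (19) of Ref. [15]. Their relative weight is also the correct one for the high energy limit.

## VI. Weak interactions and other partons

A weak boson can enter a cut at leading power in two ways. A $Z$ can be exchanged with the target, or a boson can appear in the cut of the forward pair. All other cuts require flavor or fermion number to cross the rapidity interval and are power suppressed.

For $Z$ exchange, $O_i$ is a number $Z_i$, and $f_Z=(Z_kA+Z_lB)E$. The mass $m_Z$ replaces $\mu$ at one pole in Eq. (19). Apart from the Hermitian term and a real multiple of $f_G$, Eq. (18) gives

$$a_Z=2(Z_kY_l+Z_lY_k)E\,(A-B)\ln|l/k|^2.$$

Therefore

$$[\![(f_Z,a_G)+(f_G,a_Z)]\!]=-2D\ln\Big|\frac lk\Big|^2\big[Z_k(2m_{kl}+m_{ll})+Z_l(2m_{kl}+m_{kk})\big].\tag{32}$$

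For $q\to qg$, both $Z_l$ and $2m_{kl}+m_{ll}$ are zero. For $g\to q\bar q$, we have $Z_l=-Z_k$ and $m_{kk}=m_{ll}$. So $Z$ exchange contributes nothing.

In the second mechanism, the quark emits an electroweak boson, reabsorbs it and emits the gluon. The production amplitude is Eq. (13) with a colorless boson, so it is proportional to $A$. The rescattering amplitude is Eq. (23) with $U$ and $S$ both replaced by $t^a$. Summing over bosons replaces $\alpha_s$ by $\alpha_L$ or $\alpha_R$. The reduced absorptive part is

$$YE\,(\mathcal U-\mathcal S)A=YE\,A\times\begin{cases}\lambda_b,&j=0,\\\lambda_b+\Phi_1,&j=2.\end{cases}\tag{33}$$

Since $(f_G,YE)=\frac12(NB-A/N)^*$, the combination corresponding to $I_0-\bar z^2I_2$ is $-R_W/2$. Inserting this in Eq. (3) and averaging over the projectile helicity gives the weak term of Eq. (8). It is the same for any target, including a gluon.

CP invariance implies that the flavor-blind asymmetry reverses sign when both incoming partons are replaced by their antiparticles. For a gluon projectile, cuts within the forward pair do not distinguish a quark target from an antiquark target, so they cancel. The complete weak asymmetry for protons is thus the $R_W$ term, weighted by the valence distributions $f_q-f_{\bar q}$ of the projectile.

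For the contact interaction with other initial states, I give only the term proportional to $\lambda_s$. It comes from the first three terms of Eq. (18), in which only the octet part $2\gamma_iY_i$ of $\{Y_i,C_i\}$ contributes.

For a quark-antiquark pair, $c_1$ changes sign and the octet part of $Y_i^2$ is $-(N^2-2)Y_i/(2N)$. The values of $\gamma$ are then:

| Parton and target | Different flavors | Same flavor |
|---|---|---|
| quark, quark | $1$ | $1-1/N$ |
| quark, antiquark | $-1$ | $-(N^2+N-1)/N$ |

For a quark projectile, $c_1R_1+c_8R_8$ is replaced by $-\frac12\gamma N(1-\bar z^2)(|\kappa|^2+L)\lambda_s$.

For $g\to q(k)\,\bar q(l)$ on a quark target, $m_{kk}=m_{ll}=C_F$ and $m_{kl}=1/(2N)$. The helicity weights are $z^2+\bar z^2$ for the even part and $h(z^2-\bar z^2)$ for the odd part. Equation (6) then gives, for each flavor produced,

$$\mathcal A=\frac{(\eta_L-\eta_R)\,\epsilon\,\lambda_s}{2\Lambda^2}\;\frac{z^2-\bar z^2}{z^2+\bar z^2}\;\frac{\gamma_k(|\kappa|^2/N-NK)-\gamma_l(|\kappa|^2/N-NL)}{N(zK+\bar zL)-|\kappa|^2/N}.\tag{34}$$

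A gluon target has no contact vertex and gives no such term. The remaining channels follow from CP.

## VII. Theory errors

The QCD prediction for the observable (2) is exact. Higher orders, power corrections and parton distributions cannot produce a false signal. They affect only the size of a signal that is already present.

The Standard Model prediction is the weak term in Eq. (8). Its error is a fraction of an effect of order $10^{-3}$, whereas the error in a dijet search is a fraction of the whole cross section. I have assumed that jets formed by real $W$ and $Z$ bosons are removed by a cut on the jet mass.

Both terms of Eq. (8) are lowest order results. They have corrections of relative order $\alpha_s$ and $\alpha_2$, with logarithms, and corrections suppressed by powers of $p_T^2/\hat s$ and $m_W^2/p_T^2$. The contact term is complete at this accuracy for quark-quark scattering, which dominates at large momentum fractions. For the gluon and quark-antiquark channels I have not calculated the terms without $\lambda_s$.

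I do not claim a better limit on $\Lambda$ than that of Ref. [2]. An asymmetry of $10^{-3}$ requires well over a million selected events, and the LHC does not supply that many at the highest energies. The gain is a jet signature of contact interactions that has no QCD background and that measures $\eta_L-\eta_R$. The weak asymmetry, which does not fall with decreasing $p_T$ as long as $p_T\gg m_W$, can be sought where events are plentiful.

It would be useful to extend the calculation to all angles. Equation (3) requires only two-body cuts of tree amplitudes, and their sum is finite, so direct numerical integration should be well suited to the task.
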